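\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title[Dunkl--Lipschitz spaces]{Dunkl--Lipschitz spaces are classical -- \\ a direct comparison of Poisson semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dziuba\'nski and Hejna proved that the Lipschitz space of order $\beta>0$ defined by the Dunkl--Poisson semigroup is the classical one. We give a short proof which treats both inclusions and all $\beta$ at once. It rests on the bound $\|\partial_t^mQ_tP_s\|_{L^\infty\to L^\infty}\le C(t+s)^{-m}$, valid for any two Dunkl--Poisson semigroups $P$ and $Q$. The proof uses no interpolation, Bessel potentials, functional calculus, or Gaussian estimates in terms of distances and volumes.
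\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a bounded function $f$ on $\RN$ can be read off from its Poisson integral $P^0_tf$. Given $\beta>0$ and $m=\lfloor\beta\rfloor+1$, the classical Lipschitz space $\Lambda^\beta(\RN)$ consists of those $f\in L^\infty=L^\infty(\RN)$ for which
\begin{equation}\label{eq:classical}
\|f\|_{\Lambda^\beta(\RN)}=\|f\|_{L^\infty}+\sup_{t>0}t^{m-\beta}\|\partial_t^mP^0_tf\|_{L^\infty}
\end{equation}
is finite. This is the H\"older class if $0<\beta<1$ and the Zygmund class if $\beta=1$; see Taibleson \cite{Taibleson} and Stein \cite[Chapter V]{Stein}.

Now let $R\subset\RN$ be a root system with a multiplicity function $k\ge0$. Denote by $\Delta_k$ the Dunkl Laplacian and by $H_t=e^{t\Delta_k}$ its heat semigroup (see Section~\ref{sec:prelim}). The Dunkl--Poisson semigroup is
\begin{equation}\label{eq:sub}
P^k_t=\frac1{\sqrt\pi}\int_0^\infty e^{-u}H_{t^2/(4u)}\frac{du}{\sqrt u};
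\end{equation}
for $k=0$ it is the usual Poisson integral. The space $\Lambda^\beta_k$ is defined by the finiteness of
\begin{equation}\label{eq:dunkl}
\|f\|_{\Lambda^\beta_k}=\|f\|_{L^\infty}+\sup_{t>0}t^{m-\beta}\|\partial_t^mP^k_tf\|_{L^\infty}.
\end{equation}
This note gives a new proof of the following result.

\begin{theorem}[{Dziuba\'nski and Hejna \cite[Theorem 1.1]{DH}}]\label{thm:main}
For every root system $R$, every $k\ge0$, and every $\beta>0$, we have $\Lambda_k^\beta=\Lambda^\beta(\RN)$, with equivalence of the norms \eqref{eq:classical} and \eqref{eq:dunkl}.
\end{theorem}

The proof in \cite{DH}, which is the only earlier one we know of, has three stages. The range $0<\beta<1$ is obtained from pointwise bounds for the Dunkl--Poisson kernel \cite{ADH,DHatom}, including its decay in the Euclidean distance. Non-integer $\beta>1$ are reached by induction for one inclusion and by Bessel potentials for the other, after the heat and Poisson scales have been identified through a holomorphic functional calculus. Integer $\beta$ are then recovered by real interpolation. Hejna-{\L}y\.zwa \cite{Hejna} has since adapted this framework to functions of polynomial growth, for $0<\beta<2$, $\beta\ne1$.

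We replace the three stages by one application of Taylor's formula. We expand $f$ along one Poisson semigroup and apply the time derivative of the other. The two semigroups need not commute. They are linked by the ordinary derivatives, through the properties listed below.

Let $C_b^\infty$ be the space of smooth functions on $\RN$ for which all the quantities
\[
|g|_n=\max_{|\nu|=n}\|\partial^\nu g\|_{L^\infty},\qquad n=0,1,2,\dots,
\]
are finite. Operator norms are always taken on $L^\infty$, and $P^{(n)}_t$ stands for $\partial_t^nP_t$.

\begin{definition}\label{def:adm}
A semigroup $\{P_t\}_{t>0}$ of bounded operators on $L^\infty$ is \emph{admissible} if $P_tf\to f$ weak-$*$ as $t\to0$ for every $f\in L^\infty$, and if for all integers $n\ge0$ and all $t>0$:
\begin{enumerate}[(A)]
\item $t\mapsto P_t$ is smooth in the operator norm, and $\|P_t^{(n)}\|\le C_nt^{-n}$;
\item $P_tf\in C_b^\infty$ and $|P_tf|_n\le C_nt^{-n}\|f\|_{L^\infty}$ for $f\in L^\infty$;
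\item $\|P_t^{(2n)}g\|_{L^\infty}\le C_n|g|_{2n}$ for $g\in C_b^\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:compare}
Let $\{P_t\}$ and $\{Q_t\}$ be admissible, let $\beta>0$, and let $\ell,m>\beta$ be integers. There is $C>0$ such that for all $f\in L^\infty$,
\[
\sup_{t>0}t^{m-\beta}\|Q_t^{(m)}f\|_{L^\infty}\le C\sup_{s>0}s^{\ell-\beta}\|P_s^{(\ell)}f\|_{L^\infty}.
\]
\end{theorem}

Most of the ingredients are known; our contribution is the direct comparison, which makes the three stages unnecessary. Conditions (B) and (C) play the roles of the Bernstein and Jackson inequalities, and it is a classical principle that such a pair determines a scale of smoothness spaces (see \cite{BB} and \cite[Chapter 7]{DL}). Taylor's formula along a semigroup also appears in the interpolation argument of \cite[Section 6]{DH}. For the Dunkl--Poisson semigroup, the bounds in (A) and (B) follow from \cite[Proposition 5.1]{ADH}. The elementary inequality behind (C) is recorded for Schwartz functions in \cite[(1.6)]{DHRiesz}. We nevertheless prove (A)--(C) in full, using only the basic facts recalled in Section~\ref{sec:prelim}. In particular, we do not need R\"osler's theorem \cite{R99} on the positivity of the intertwining operator, on which the kernel bounds mentioned above depend.

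Part~\ref{part1} contains the proof of Theorem~\ref{thm:compare}. In Part~\ref{part2} we check that $\{P^k_t\}$ is admissible for every $k\ge0$, which gives Theorem~\ref{thm:main}.

\part{Admissible semigroups}\label{part1}

\section{Comparison of two semigroups}

If $Q=P$, the next estimate is just (A) at time $t+s$. The point is that it remains true for two different semigroups.

\begin{lemma}\label{lem:mixed}
If $\{P_t\}$ and $\{Q_t\}$ are admissible and $m\ge1$ is an integer, then
\begin{equation}\label{eq:mixed}
\|Q_t^{(m)}P_s\|\le C_m(t+s)^{-m}\qquad\text{for all }s,t>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be even. By (A), the left side is at most $Ct^{-m}$. By (C) for $Q$ and (B) for $P$,
\[
\|Q_t^{(m)}P_sf\|_{L^\infty}\le C|P_sf|_m\le C's^{-m}\|f\|_{L^\infty}.
\]
The smaller of the two bounds gives \eqref{eq:mixed}. If $m$ is odd, then $Q_t^{(m)}P_s=-\int_t^\infty Q_r^{(m+1)}P_s\,dr$ by (A), and we integrate the estimate for $m+1$.
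\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Suppose that $\|P_s^{(\ell)}f\|_{L^\infty}\le Ms^{\beta-\ell}$ for all $s>0$. For $0<\varepsilon<T$, Taylor's formula reads
\[
P_\varepsilon f=\sum_{j=0}^{\ell-1}\frac{(\varepsilon-T)^j}{j!}P_T^{(j)}f-\int_\varepsilon^T\frac{(\varepsilon-s)^{\ell-1}}{(\ell-1)!}P_s^{(\ell)}f\,ds.
\]
Let $\varepsilon\to0$. The left side tends to $f$ weak-$*$. The right side converges in $L^\infty$, since the integrand has norm at most $Ms^{\beta-1}$. Hence
\begin{equation}\label{eq:taylor}
f=\sum_{j=0}^{\ell-1}\frac{(-T)^j}{j!}P_T^{(j)}f-\int_0^T\frac{(-s)^{\ell-1}}{(\ell-1)!}P_s^{(\ell)}f\,ds.
\end{equation}
Apply $Q_t^{(m)}$ to \eqref{eq:taylor}. The semigroup law gives $P_s^{(j)}=P_{s/2}P_{s/2}^{(j)}$, so by Lemma~\ref{lem:mixed},
\[
\|Q_t^{(m)}P_s^{(j)}f\|_{L^\infty}\le C(t+s)^{-m}\|P^{(j)}_{s/2}f\|_{L^\infty},\qquad 0\le j\le\ell.
\]
By (A), the sum in \eqref{eq:taylor} therefore contributes at most $CT^{-m}\|f\|_{L^\infty}$. Letting $T\to\infty$, we obtain
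\[
\|Q_t^{(m)}f\|_{L^\infty}\le CM\int_0^\infty\frac{s^{\beta-1}}{(t+s)^m}\,ds=CMt^{\beta-m}\int_0^\infty\frac{u^{\beta-1}}{(1+u)^m}\,du.
\]
The last integral is finite because $0<\beta<m$.
\end{proof}

\part{Application to the Dunkl setting}\label{part2}

\section{Preliminaries}\label{sec:prelim}

This section lists everything that we take from Dunkl theory. The sources are \cite{Dunkl,deJeu,R98}; see also the lecture notes \cite{R03}.

\subsection{Dunkl operators}
We normalize the roots by $\|\alpha\|^2=2$, so that the reflection in $\alpha^\perp$ is $\sigma_\alpha\bx=\bx-\langle\alpha,\bx\rangle\alpha$. The function $k:R\to[0,\infty)$ is invariant under these reflections. Put
\[
D_\xi g(\bx)=\partial_\xi g(\bx)+\sum_{\alpha\in R}\frac{k(\alpha)}2\langle\alpha,\xi\rangle\frac{g(\bx)-g(\sigma_\alpha\bx)}{\langle\alpha,\bx\rangle},\qquad D_j=D_{e_j},\qquad\Delta_k=\sum_{j=1}^ND_j^2,
\]
\[
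dw(\bx)=\prod_{\alpha\in R}|\langle\alpha,\bx\rangle|^{k(\alpha)}\,d\bx,\qquad\gamma=\sum_{\alpha\in R}\frac{k(\alpha)}2.
\]
The operators $D_j$ preserve the Schwartz class $\mathcal S$, and
\begin{equation}\label{eq:skew}
\int_{\RN}(D_j\varphi)\,g\,dw=-\int_{\RN}\varphi\,D_jg\,dw,\qquad\varphi,g\in\mathcal S.
\end{equation}

\subsection{Dunkl kernel}
Extend $\langle\cdot,\cdot\rangle$ bilinearly to $\mathbb C^N$. The Dunkl kernel $E$ is a symmetric entire function on $\mathbb C^N\times\mathbb C^N$, real on $\RN\times\RN$, such that
\begin{equation}\label{eq:E}
D_\xi E(\bz,\cdot)=\langle\bz,\xi\rangle E(\bz,\cdot),\qquad E(\bz,0)=1\qquad(\bz\in\mathbb C^N,\ \xi\in\RN).
\end{equation}
It satisfies the growth bound $|E(\bz,\bz')|\le Ce^{\|\bz\|\|\bz'\|}$. For $k=0$ it equals $e^{\langle\bz,\bz'\rangle}$.

\subsection{Dunkl heat semigroup}
We have $H_tf(\bx)=\int h_t(\bx,\by)f(\by)\,dw(\by)$, where
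\begin{equation}\label{eq:heat}
h_t(\bx,\by)=c_k^{-1}(2t)^{-\gamma-N/2}\exp\Big(-\frac{\langle\bx,\bx\rangle+\langle\by,\by\rangle}{4t}\Big)E\Big(\frac{\bx}{\sqrt{2t}},\frac{\by}{\sqrt{2t}}\Big)
\end{equation}
and $c_k=\int e^{-\|\bx\|^2/2}\,dw(\bx)$. For $\bx,\by\in\RN$ and $t>0$ (see \cite[Section 4]{R98}),
\begin{equation}\label{eq:markov}
h_t(\bx,\by)>0,\qquad\int_{\RN}h_t(\bx,\by)\,dw(\by)=1,\qquad\partial_th_t(\bx,\by)=\Delta_{k,\by}h_t(\bx,\by).
\end{equation}
The operators $H_t$ form a strongly continuous contraction semigroup on $L^1(dw)$. As $h_t$ is symmetric, the dual semigroup on $L^\infty$ is given by the same formula. Thus $H_tf\to f$ weak-$*$ as $t\to0$ for $f\in L^\infty$. (The measures $dw$ and $d\bx$ are equivalent, so they define the same weak-$*$ topology.)

Formula \eqref{eq:heat} makes sense for $\bx\in\mathbb C^N$. By the growth bound for $E$ and Cauchy's inequalities, $h_t(\bx,\by)$ and all its derivatives decrease rapidly in $\by\in\RN$, locally uniformly in $(t,\bx)\in(0,\infty)\times\mathbb C^N$. So for $f\in L^\infty$ we may differentiate $H_tf$ under the integral sign, and $H_tf$ extends to an entire function.

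\section{Estimates involving ordinary derivatives}

\subsection{Dunkl derivatives of smooth functions}
The first lemma will give (C).

\begin{lemma}\label{lem:D}
If $g\in C_b^\infty$, then $\Delta_kg\in C_b^\infty$ and
\[
\|\Delta_k^ng\|_{L^\infty}\le C_n|g|_{2n}\quad(n\ge0),\qquad\partial_tH_tg=H_t\Delta_kg\quad(t>0).
\]
\end{lemma}

\begin{proof}
We use the familiar identity
\[
\frac{g(\bx)-g(\sigma_\alpha\bx)}{\langle\alpha,\bx\rangle}=\int_0^1(\partial_\alpha g)\big((1-s)\bx+s\sigma_\alpha\bx\big)\,ds.
\]
The linear maps $(1-s)I+s\sigma_\alpha$ have norm at most $1$. By the chain rule, $D_jg\in C_b^\infty$ and $|D_jg|_n\le C_n|g|_{n+1}$ for all $n\ge0$. Iteration gives the bound for $\Delta_k^ng$.

Next, take a radial $\chi\in C_c^\infty(\RN)$ with $\chi(0)=1$ and put $\chi_\varepsilon(\bx)=\chi(\varepsilon\bx)$. As $\varepsilon\to0$, the functions $D_j(\chi_\varepsilon g)=\chi_\varepsilon D_jg+g\,\partial_j\chi_\varepsilon$ tend to $D_jg$ pointwise and boundedly. Hence \eqref{eq:skew} holds for $\varphi\in\mathcal S$ and $g\in C_b^\infty$. Using \eqref{eq:markov} and then \eqref{eq:skew} twice, we get
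\[
\partial_tH_tg(\bx)=\int_{\RN}\big(\Delta_{k,\by}h_t(\bx,\by)\big)g(\by)\,dw(\by)=H_t\Delta_kg(\bx).\qedhere
\]
\end{proof}

\subsection{Smoothing by the heat semigroup}
Condition (B) will come from the next inequality, which is a known consequence of \cite{R99}. We prove it directly from \eqref{eq:E}. The restriction of \eqref{eq:E} to rays goes back to de Jeu \cite{deJeu}. The choice of a point of least norm is borrowed from Schapira \cite[Section 3.1]{Schapira}, who proved the trigonometric analogue.

\begin{lemma}\label{lem:E}
For all $\bx,\bv,\by\in\RN$ we have $|E(\bx+i\bv,\by)|\le E(\bx,\by)$.
\end{lemma}

\begin{proof}
This is clear for $k=0$, so let $\gamma>0$. For $\bz\in\mathbb C^N$ and $s>0$, equation \eqref{eq:E} with $\xi=\by$, evaluated at the point $s\by$, says that
\[
\Big(\frac d{ds}+\frac\gamma s-\langle\bz,\by\rangle\Big)E(\bz,s\by)=\frac1s\sum_{\alpha\in R}\frac{k(\alpha)}2E(\bz,s\sigma_\alpha\by).
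\]
Multiplying by $s^\gamma e^{(1-s)\langle\bz,\by\rangle}$ and integrating over $(0,1)$, we get
\begin{equation}\label{eq:volterra}
E(\bz,\by)=\sum_{\alpha\in R}\frac{k(\alpha)}2\int_0^1s^{\gamma-1}e^{(1-s)\langle\bz,\by\rangle}E(\bz,s\sigma_\alpha\by)\,ds.
\end{equation}
Fix $\bz=\bx+i\bv$ and $c>1$. It suffices to show that $|E(\bz,\by)|<cE(\bx,\by)$ for all $\by\in\RN$. The points where this fails form a closed set not containing $0$. Suppose that this set is nonempty, and choose in it a point $\by$ of least norm. Then the strict inequality holds at all the points $s\sigma_\alpha\by$, $0<s<1$. Since $|e^{(1-s)\langle\bz,\by\rangle}|=e^{(1-s)\langle\bx,\by\rangle}$, formula \eqref{eq:volterra}, used for $\bz$ and for $\bx$, shows that it holds at $\by$ too. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:H}
For $f\in L^\infty$, $n\ge0$, and $t>0$ we have $|H_tf|_n\le C_nt^{-n/2}\|f\|_{L^\infty}$.
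\end{lemma}

\begin{proof}
Lemma~\ref{lem:E} and \eqref{eq:heat} give $|h_t(\bx+i\bv,\by)|\le e^{\|\bv\|^2/(4t)}h_t(\bx,\by)$. So, by \eqref{eq:markov},
\[
|H_tf(\bx+i\bv)|\le e^{\|\bv\|^2/(4t)}\|f\|_{L^\infty},\qquad\bx,\bv\in\RN.
\]
Cauchy's inequalities on the polydisc with center $\bx$ and radii $\sqrt t$ now yield
\[
|\partial^\nu H_tf(\bx)|\le\nu!\,e^{N/4}\,t^{-|\nu|/2}\|f\|_{L^\infty}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:adm}
For every $k\ge0$, the semigroup $P_t=P_t^k$ is admissible.
\end{lemma}

\begin{proof}
The substitution $r=t^2/(4u)$ turns \eqref{eq:sub} into
\begin{equation}\label{eq:eta}
P_tf(\bx)=\int_0^\infty\eta_t(r)H_rf(\bx)\,dr,\qquad\eta_t(r)=\frac{t}{2\sqrt\pi}\,r^{-3/2}e^{-t^2/(4r)}.
\end{equation}
The $\eta_t$ are probability densities on $(0,\infty)$ with Laplace transforms $e^{-t\sqrt\lambda}$. Thus $\eta_t*\eta_s=\eta_{t+s}$, and $\{P_t\}$ is a contraction semigroup on $L^\infty$. Dominated convergence in \eqref{eq:sub} shows that $P_tf\to f$ weak-$*$ as $t\to0$.

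By direct differentiation, $\partial_t^2\eta_t=\partial_r\eta_t$, and $\partial_t^n\eta_t(r)=t^{-n}q_n(t^2/r)\eta_t(r)$ with a polynomial $q_n$. Returning to the variable $u$, we find
\begin{equation}\label{eq:moments}
\int_0^\infty|\partial_t^n\eta_t(r)|\,dr=C_nt^{-n},\qquad\int_0^\infty r^{-n/2}\eta_t(r)\,dr=C_n't^{-n}\qquad(n\ge0).
\end{equation}
The first identity, valid for all $n$, shows that $t\mapsto\eta_t$ is smooth with values in $L^1(0,\infty)$. Since $\|H_r\|\le1$, it gives (A). The second identity and Lemma~\ref{lem:H} give (B), by differentiation under the integral sign in \eqref{eq:eta}.

For (C), let $g\in C_b^\infty$. As $\eta_t(r)$ tends to $0$ at both ends of $(0,\infty)$, integration by parts and Lemma~\ref{lem:D} give
\[
P_t^{(2)}g=\int_0^\infty\partial_r\eta_t(r)\,H_rg\,dr=-\int_0^\infty\eta_t(r)\,H_r\Delta_kg\,dr=-P_t\Delta_kg.
\]
Iterating, we obtain $\|P_t^{(2n)}g\|_{L^\infty}=\|P_t\Delta_k^ng\|_{L^\infty}\le\|\Delta_k^ng\|_{L^\infty}\le C_n|g|_{2n}$.
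\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:adm}, both $P^k$ and $P^0$ are admissible. Apply Theorem~\ref{thm:compare} with $\ell=m=\lfloor\beta\rfloor+1$, first to $(P,Q)=(P^k,P^0)$ and then to $(P,Q)=(P^0,P^k)$. For every $f\in L^\infty$, the suprema in \eqref{eq:classical} and \eqref{eq:dunkl} are then comparable, with constants independent of $f$. Hence the spaces are equal and their norms are equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} J.-Ph. Anker, J. Dziuba\'nski, and A. Hejna, \emph{Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting}, J. Fourier Anal. Appl. 25 (2019), 2356--2418.

\bibitem{BB} P. L. Butzer and H. Berens, \emph{Semi-Groups of Operators and Approximation}, Springer, 1967.

\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

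\bibitem{Dunkl} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{DHatom} J. Dziuba\'nski and A. Hejna, \emph{Remark on atomic decompositions for the Hardy space $H^1$ in the rational Dunkl setting}, Studia Math. 251 (2020), 89--110.

\bibitem{DH} J. Dziuba\'nski and A. Hejna, \emph{On Lipschitz spaces in the Dunkl setting -- semigroup approach}, arXiv:2408.12399 (2024); journal version in Ann. Sc. Norm. Super. Pisa Cl. Sci. Our references are to the arXiv version.

\bibitem{DHRiesz} J. Dziuba\'nski and A. Hejna-{\L}y\.zwa, \emph{Higher-order Riesz transforms based on mixed-type derivatives and Sobolev embeddings in the context of Dunkl operators}, arXiv:2612.28883 (2026).

\bibitem{Hejna} A. Hejna-{\L}y\.zwa, \emph{On Lipschitz spaces, semigroup transference, and heat kernel derivative estimates in Dunkl--Schr\"odinger analysis}, arXiv:2608.27714 (2026).

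\bibitem{deJeu} M. F. E. de Jeu, \emph{The Dunkl transform}, Invent. Math. 113 (1993), 147--162.

\bibitem{R98} M. R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. 192 (1998), 519--542.

\bibitem{R99} M. R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. 98 (1999), 445--463.

\bibitem{R03} M. R\"osler, \emph{Dunkl operators: theory and applications}, in: Orthogonal Polynomials and Special Functions, Lecture Notes in Math. 1817, Springer, 2003, 93--135.

\bibitem{Schapira} B. Schapira, \emph{Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel}, Geom. Funct. Anal. 18 (2008), 222--250.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Taibleson} M. H. Taibleson, \emph{On the theory of Lipschitz spaces of distributions on Euclidean $n$-space. I. Principal properties}, J. Math. Mech. 13 (1964), 407--479.

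\end{thebibliography}

\end{document}
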